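\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\overlap}{\mathsf{overlap}}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{A Short Proof of the Sharp Thresholds for\\ Shuffled Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

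\begin{document}
\maketitle

\begin{abstract}
In shuffled linear regression one observes an $n\times d$ standard Gaussian design $X$ and the responses $y=\Pi_*X\beta_*+w$, where the permutation $\Pi_*$ and the coefficient vector $\beta_*$ are unknown and $w$ is white Gaussian noise. Lufkin, Wu and Xu proved that for $d=o(n)$, maximum likelihood recovers $\Pi_*$ exactly when the signal-to-noise ratio is at least $n^{4+\epsilon}$, and almost exactly when it is at least $n^{2+\epsilon}$. We give a short, self-contained proof of their theorem. Both statements follow from one finite-sample inequality, which is obtained by conditioning on $y$ and applying a Chernoff bound and the AM--GM inequality. The argument needs no discretization of the coefficients, no cycle decomposition, and no distinction between permutations with few and with many errors. As a by-product, for $d/n\to\rho\in(0,1)$ we identify the two thresholds as $n^{\max\{4,2/(1-\rho)\}}$ and $n^{2/(1-\rho)}$, answering a question of the same authors.
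\end{abstract}

\section{Introduction}

Suppose that we are given a matrix $X\in\reals^{n\times d}$ and the vector
\begin{equation}\label{eq:model}
y=\Pi_*X\beta_*+w.
\end{equation}
The entries of $X$ are iid $\calN(0,1)$, the noise $w\sim\calN(0,\sigma^2I_n)$ is independent of $X$, and neither the permutation matrix $\Pi_*$ nor the vector $\beta_*\in\reals^d$ is known. The question is how large
\[
\SNR\triangleq\frac{\norm{\beta_*}^2}{\sigma^2}
\]
must be for $\Pi_*$ to be recoverable. Here and below $\norm{\cdot}$ is the Euclidean norm. For an estimator $\hat\Pi$, let $D$ be the number of rows in which it differs from $\Pi_*$, so that
\[
\overlap(\hat\Pi,\Pi_*)\triangleq\frac1n\mathsf{Tr}(\hat\Pi^\top\Pi_*)=1-\frac Dn.
\]
Recovery is \emph{exact} if $D=0$ and \emph{almost exact} if $D=o(n)$, in each case with probability tending to one.

Pananjady, Wainwright and Courtade \cite{PWC18} showed that a polynomially large $\SNR$ is necessary and sufficient for exact recovery, but did not identify the exponent. Lufkin, Wu and Xu \cite{LWX24} then proved that when $d=o(n)$ the exponent is $4$ for exact recovery and $2$ for almost exact recovery. Their proof consists of two different analyses, one for permutations far from $\Pi_*$ and one for permutations close to it. It rests on eight lemmas, which in turn draw on results from \cite{PWC18}, from \cite{WWXY22} and from random matrix theory.

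The purpose of this paper is to prove the same theorem, for the same estimator, by a single elementary argument. The complete proof is Section~\ref{sec:proof} together with one lemma, proved in Appendix~\ref{app:pairwise}. It uses only textbook facts about Gaussian vectors.

\section{Maximum likelihood and distance to a subspace}

Let $S_n$ be the set of $n\times n$ permutation matrices. As in \cite{PWC18,LWX24}, we study the maximum likelihood estimator (MLE), which minimizes $\norm{y-\Pi X\beta}$ jointly over $\Pi\in S_n$ and $\beta\in\reals^d$. Write $\calP$ for the orthogonal projection onto the orthogonal complement of the column span of $X$. Since $\norm{y-\Pi X\beta}=\norm{\Pi^\top y-X\beta}$, minimizing over $\beta$ leaves
\begin{equation}\label{eq:mle}
\hat\Pi\in\argmin_{\Pi\in S_n}\norm{\calP\,\Pi^\top y}.
\end{equation}
Ties may be broken arbitrarily. We identify $\Pi$ with the permutation $\pi$ of $[n]$ for which
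\[
\Pi^\top y=y_\pi\triangleq(y_{\pi(1)},\dots,y_{\pi(n)})^\top.
\]
Thus the MLE selects, among the $n!$ rearrangements of $y$, the one nearest to a random subspace. Once we condition on $y$, these candidates are fixed points on a sphere and only the subspace is random.

\section{Main results}

Our main contribution is a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{LWX24}}]\label{thm:main}
Let $\epsilon>0$ be fixed, let $d=o(n)$, and let $\hat\Pi$ be the MLE \eqref{eq:mle}.
\begin{enumerate}
\item[(a)] Exact recovery: $\SNR\ge n^{4+\epsilon}$ implies $\mathbb{P}[\hat\Pi=\Pi_*]=1-o(1)$.
\item[(b)] Almost exact recovery: $\SNR\ge n^{2+\epsilon}$ implies $\mathbb{P}[\overlap(\hat\Pi,\Pi_*)=1-o(1)]=1-o(1)$.
\end{enumerate}
All $o(1)$ terms are uniform in $\Pi_*$ and $\beta_*$.
\end{theorem}

Neither exponent can be lowered. As noted in \cite[Sec.~3]{LWX24}, it follows from \cite[Theorem 3]{WWXY22} that for a uniformly random $\Pi_*$, even when $\beta_*$ is known, exact recovery requires $\SNR/n^4\to\infty$ and almost exact recovery requires $\SNR/n^2\to\infty$.

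Both parts of Theorem~\ref{thm:main} are instances of the following bound, which is not asymptotic.

\begin{proposition}\label{prop:tail}
Suppose that $\alpha\in(0,1)$ and $t\ge1$ satisfy
\begin{equation}\label{eq:cond}
\frac{d+1}{n}+\frac{16t}{\SNR}\le1-\alpha.
\end{equation}
Then for every $m>0$, the number of errors of the MLE satisfies
\begin{equation}\label{eq:tail}
\prob{D\ge m}\le\frac{22}{1-\alpha}\cdot\frac{n^2}{m\,t^{\alpha/2}}+\frac{10}{n}.
\end{equation}
\end{proposition}

When $d=o(n)$ we may take $\alpha$ close to $1$ and $t$ of order $\SNR$. Then \eqref{eq:tail} says that $D$ is at most roughly $n^2/\sqrt{\SNR}$. This quantity drops below $n$ at $\SNR=n^2$ and below $1$ at $\SNR=n^4$.

The same method covers the linear regime, which was left open in \cite{LWX24}. The next theorem is proved in Appendix~\ref{app:linear} and plays no role in the proof of Theorem~\ref{thm:main}.

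\begin{theorem}\label{thm:linear}
Let $\epsilon>0$ be fixed and let $d/n\to\rho\in[0,1)$.
\begin{enumerate}
\item[(a)] If $\SNR\ge n^{2/(1-\rho)+\epsilon}$, the MLE achieves almost exact recovery.
\item[(b)] If in addition $\SNR/n^4\to\infty$, the MLE achieves exact recovery.
\item[(c)] If $\rho>0$ and $0<\gamma<2/(1-\rho)$, no estimator achieves almost exact recovery uniformly over all parameters with $\SNR\ge n^\gamma$.
\end{enumerate}
\end{theorem}

Together with the lower bounds quoted above, this gives the critical exponents $\max\{4,2/(1-\rho)\}$ for exact recovery and $2/(1-\rho)$ for almost exact recovery. The dependence on $\rho$ conjectured in \cite{LWX24} is therefore always present for almost exact recovery, but for exact recovery it begins only at $\rho=1/2$. For $\rho<1/2$, and in particular for $d=o(n)$, the precise condition for exact recovery is $\SNR/n^4\to\infty$.

\section{Further related work}

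The closest work is \cite{LWX24}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. We share with it and with \cite{PWC18} the union bound over permutations. We also borrow their use of the inequality $1-c^2\ge1-|c|$ to pass from the angle between two vectors to the norms of their sum and difference; see \eqref{eq:lambda}. The other tools are classical. Reducing an error probability to a question about angles by spherical symmetry goes back at least to Shannon's analysis of the Gaussian channel \cite{Sha59}, and our counting step is the standard bound on an elementary symmetric polynomial by a power of the sum of its variables.

When $\beta_*$ is known, \eqref{eq:model} becomes the one-dimensional case of geometric planted matching \cite{KNW22,WWXY22}. For that problem, Kunisky and Niles-Weed \cite[Theorem 1.1]{KNW22} showed by counting augmenting cycles that the MLE makes about $n^2/\sqrt{\SNR}$ errors between the two thresholds. Proposition~\ref{prop:tail} gives the same upper bound, up to a factor $n^{o(1)}$, when $\beta_*$ is unknown and $d=o(n)$.

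Other inferential goals lead to different conditions. Recovery of $\beta_*$ from noiseless data is studied in \cite{UHV18,HSS17}. Recently, Gong, Wu and Xu \cite{GWX26} showed that in low dimensions one can detect the linear relation and estimate $\beta_*$ at noise levels far too high for recovering $\Pi_*$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $\Pi_*X$ has the same law as $X$, we may take $\Pi_*=I_n$. Since \eqref{eq:mle} is unaffected by rescaling $y$, we may also take $\norm{\beta_*}^2+\sigma^2=1$. Then
\[
y\sim\calN(0,I_n),\qquad\sigma^2\le1/\SNR,
\]
and $D$ is the number of points moved by the estimated permutation. Section~\ref{sec:tail} proves Proposition~\ref{prop:tail}, and Section~\ref{sec:params} deduces the theorem. Two changes to the approach of \cite{LWX24} account for the simplification.

First, we condition on $y$ rather than on $X$. Given $y$, the law of $X$ is invariant under rotations that fix $y$, so the chance that $y_\pi$ beats $y$ in \eqref{eq:mle} depends on $\pi$ only through the angle between these two vectors. One Chernoff bound then covers every permutation. It takes the place of the net for $\beta$, the singular value bounds, and the separate estimates for the projected signal and the projected noise.

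Second, we sum over permutations \emph{before} averaging over $y$. In \cite{LWX24} the expectation is taken first, which requires a Gaussian determinant for each cycle length and then a count of derangements by their number of cycles. For fixed $y$, the AM--GM inequality bounds the whole sum in terms of a single sum over pairs of indices, whose mean is a one-dimensional integral.

\subsection{Proof of the bound on the number of errors}\label{sec:tail}

Fix $\alpha$ and $t$ as in Proposition~\ref{prop:tail}. Let $r\triangleq\calP y=\calP w$ be the residual of the true permutation, and define
\[
\calE\triangleq\left\{\norm{r}^2\le2n\sigma^2,\ \norm{y}^2\ge n/2\right\}.
\]
We have $\norm{r}\le\norm{w}$, and both $\norm{w}^2/\sigma^2$ and $\norm{y}^2$ have mean $n$ and variance $2n$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:E}
\prob{\calE^c}\le\frac2n+\frac8n=\frac{10}{n}.
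\end{equation}
The following lemma, proved in Appendix~\ref{app:pairwise}, bounds the probability that a given permutation does at least as well as the truth.

\begin{lemma}\label{lmm:pairwise}
For every permutation $\pi$,
\[
\prob{\norm{\calP y_\pi}\le\norm{\calP y},\ \calE\ \middle|\ y}
\le2\max_{s=\pm1}\left(1+\frac tn\norm{y+sy_\pi}^2\right)^{-\alpha n/2}.
\]
\end{lemma}

We now prove \eqref{eq:tail}. Let $K(x)\triangleq(1+tx^2)^{-\alpha/2}$. By the AM--GM inequality, every $a\in\reals^n$ satisfies
\begin{equation}\label{eq:amgm}
\left(1+\frac tn\norm{a}^2\right)^{-\alpha n/2}
=\left(\frac1n\sum_{i=1}^n(1+ta_i^2)\right)^{-\alpha n/2}
\le\prod_{i=1}^nK(a_i).
\end{equation}
If $D\ge m$, then $\norm{\calP y_\pi}\le\norm{\calP y}$ for some $\pi$ that moves at least $m$ points. Taking a union bound over such $\pi$, and using Lemma~\ref{lmm:pairwise}, \eqref{eq:amgm} and $K(0)=1$, we obtain
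\begin{equation}\label{eq:union}
\prob{D\ge m,\ \calE\mid y}
\le2\sum_{\substack{\pi\text{ moves at}\\\text{least }m\text{ points}}}
\Bigg(\prod_{i:\pi(i)\ne i}K(y_i-y_{\pi(i)})+\prod_{i=1}^nK(y_i+y_{\pi(i)})\Bigg).
\end{equation}
All the factors in \eqref{eq:union} are terms of the sum
\begin{equation}\label{eq:S}
T\triangleq\sum_{i\ne j}K(y_i-y_j)+\sum_{i,j}K(y_i+y_j),
\end{equation}
whose terms we index by a sign and an ordered pair $(i,j)$. Each product in \eqref{eq:union} runs over a set of at least $m$ such indices. No set occurs twice, because the set determines both the sign and $\pi$. Moreover, the products over all sets of $\ell$ indices add up to at most $T^\ell/\ell!$, since each appears $\ell!$ times in the expansion of $T^\ell$. Hence
\[
\prob{D\ge m,\ \calE\mid y}\le2\sum_{\ell\ge m}\frac{T^\ell}{\ell!}\le2\sum_{\ell\ge1}\left(\frac{eT}{m}\right)^\ell,
\]
where we used $\ell!\ge(\ell/e)^\ell\ge(m/e)^\ell$. It follows that
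\begin{equation}\label{eq:linearT}
\prob{D\ge m,\ \calE\mid y}\le\frac{4eT}{m}.
\end{equation}
Indeed, if $eT/m\le1/2$ we sum the geometric series, and otherwise the right side exceeds one.

It remains to average over $y$. The sum \eqref{eq:S} has at most $2n^2$ terms. Each has the form $K(G)$, where $G$ is a centered Gaussian of variance $2$ or $4$. Since $K(x)\le t^{-\alpha/2}|x|^{-\alpha}$ and the density of $|G|$ is at most one,
\begin{equation}\label{eq:ET}
\E[T]\le2n^2t^{-\alpha/2}\int_0^1x^{-\alpha}\,dx=\frac{2n^2}{(1-\alpha)\,t^{\alpha/2}}.
\end{equation}
Combining \eqref{eq:E}, \eqref{eq:linearT} and \eqref{eq:ET} with $8e<22$ proves Proposition~\ref{prop:tail}.\qed

\subsection{Proof of exact and almost exact recovery}\label{sec:params}

Let $\gamma=4$ in part (a) and $\gamma=2$ in part (b), so that $\SNR\ge n^{\gamma+\epsilon}$. Choose
\[
t=n^{\gamma+\epsilon/2},\qquad\alpha=\frac{\gamma+\epsilon/4}{\gamma+\epsilon/2},
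\qquad\text{so that}\qquad t^{\alpha/2}=n^{\gamma/2+\epsilon/8}.
\]
As $d=o(n)$ and $t/\SNR\le n^{-\epsilon/2}$, condition \eqref{eq:cond} holds for all large $n$. For part (a), Proposition~\ref{prop:tail} with $m=1$ gives
\[
\mathbb{P}[\hat\Pi\ne\Pi_*]=O(n^{-\epsilon/8}+n^{-1}).
\]
For part (b), the choice $m=n^{1-\epsilon/16}$ gives
\[
\mathbb{P}[\overlap(\hat\Pi,\Pi_*)\le1-n^{-\epsilon/16}]=O(n^{-\epsilon/16}+n^{-1}).
\]
Neither the implied constants nor the range of $n$ depends on $\Pi_*$ or $\beta_*$. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusions and open problems}

Conditioning on the responses reduces the analysis of the MLE in shuffled regression to one pairwise estimate and one first-moment computation. This yields the thresholds of \cite{LWX24} for $d=o(n)$ and, with little extra work, the thresholds for $d/n\to\rho<1$. We mention two questions that the argument does not settle.

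First, the condition for almost exact recovery still contains a factor $n^\epsilon$. It would be interesting to know for which $d$ the necessary condition $\SNR/n^2\to\infty$ is also sufficient.

Second, Lemma~\ref{lmm:pairwise} relies on the rotational invariance of the Gaussian model, whereas the summation over permutations needs only that the responses be independent with bounded densities. An analogue of the lemma for other designs would carry the recovery guarantees over to them.

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lmm:pairwise}}\label{app:pairwise}

Condition on $y$ throughout. We may assume $\norm{y}^2\ge n/2$, since otherwise $\calE$ fails. Write $y_\pi=cy+h$ with $h\perp y$. Because $\norm{y_\pi}=\norm{y}$, we have $|c|\le1$ and $\norm{h}^2=(1-c^2)\norm{y}^2$. Set $\lambda\triangleq2t\norm{h}^2/n$. Using $t\ge1$ and $1-c^2\ge1-|c|$, we get
\begin{equation}\label{eq:lambda}
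\lambda\ge1-c^2
\qquad\text{and}\qquad
\lambda\ge\frac{2t}{n}(1-|c|)\norm{y}^2=\frac tn\min_{s=\pm1}\norm{y+sy_\pi}^2.
\end{equation}
The event $\norm{\calP y_\pi}\le\norm{\calP y}$ says that $h$ lies in the set
\[
\calC\triangleq\{z\in\reals^n:\norm{cr+\calP z}\le\norm{r}\},
\]
which is convex and contains the origin. By \eqref{eq:lambda}, it suffices to show that $\prob{h\in\calC,\ \calE\mid y}\le2(1+\lambda)^{-\alpha n/2}$.

\medskip
\emph{Step 1: Randomizing the direction of $h$.}
Let $Z\triangleq X-y\beta_*^\top$. The $i$th row of $X$ has covariance $\beta_*$ with $y_i$, and $y_i$ has unit variance. So $Z$ is independent of $y$, and its rows are iid centered Gaussian vectors. If $U$ is an orthogonal matrix with $Uy=y$, then $UX=y\beta_*^\top+UZ$ therefore has the same conditional law as $X$. Replacing $X$ by $UX$ turns $\calP$ into $U\calP U^\top$. This leaves $\norm{r}$ and $\calE$ unchanged, and turns $\norm{\calP y_\pi}$ into $\norm{cr+\calP U^\top h}$. Hence $\prob{h\in\calC,\ \calE\mid y}$ is unchanged if $h$ is replaced by any vector of the same length in $y^\perp$.

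In particular, we may replace $h$ by $\norm{h}g/\norm{g}$, where $g\sim\calN(0,I_n-yy^\top/\norm{y}^2)$ is independent of $X$. From now on we also fix $X$, of rank $d$ and such that $\calE$ holds. Only $g$ remains random.

\medskip
\emph{Step 2: Passing to a Gaussian vector.}
The norm $\norm{g}$ is independent of the direction $g/\norm{g}$, and $\mathbb{P}[\norm{g}^2\le2n]\ge1/2$ by Markov's inequality. Shrinking a point of $\calC$ toward the origin keeps it in $\calC$. Therefore
\begin{equation}\label{eq:gaussianize}
\prob{\frac{\norm{h}g}{\norm{g}}\in\calC}
\le2\,\prob{\frac{\norm{h}g}{\norm{g}}\in\calC,\ \norm{g}^2\le2n}
\le2\,\prob{\frac{\norm{h}g}{\sqrt{2n}}\in\calC}
=2\,\prob{\norm{\xi}\le\norm{r}},
\end{equation}
where $\xi\triangleq cr+\norm{h}\calP g/\sqrt{2n}$.

\medskip
\emph{Step 3: The Chernoff bound.}
Choose an orthonormal basis $e_1,\dots,e_{n-d}$ of the range of $\calP$ with $r=\norm{r}e_1$. For $j\ge2$ we have $\iprod{e_j}{y}=\iprod{e_j}{r}=0$. By the form of the covariance of $g$, the coordinates $\xi_j\triangleq\iprod{e_j}{\xi}$ are thus independent Gaussians. Those with $j\ge2$ have mean zero and variance $\norm{h}^2/(2n)=\lambda/(4t)$, while $\xi_1$ has mean $c\norm{r}$ and variance at most $\lambda/(4t)$. Recall that for $G\sim\calN(\mu,v)$,
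\[
\E\big[e^{-2tG^2}\big]=(1+4tv)^{-1/2}\exp\left(-\frac{2t\mu^2}{1+4tv}\right).
\]
Applying this to each coordinate gives
\[
\prob{\norm{\xi}\le\norm{r}}
\le e^{2t\norm{r}^2}\,\E\big[e^{-2t\norm{\xi}^2}\big]
\le(1+\lambda)^{-(n-d-1)/2}\exp\left(2t\norm{r}^2\Big(1-\frac{c^2}{1+\lambda}\Big)\right).
\]
By the first inequality in \eqref{eq:lambda},
\[
1-\frac{c^2}{1+\lambda}=\frac{\lambda+1-c^2}{1+\lambda}\le\frac{2\lambda}{1+\lambda}\le2\log(1+\lambda).
\]
Since $\norm{r}^2\le2n/\SNR$ on $\calE$, condition \eqref{eq:cond} now yields
\[
\prob{\norm{\xi}\le\norm{r}}\le(1+\lambda)^{-(n-d-1)/2+8tn/\SNR}\le(1+\lambda)^{-\alpha n/2}.
\]
Substituting into \eqref{eq:gaussianize} and averaging over $X$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}\label{app:linear}

\emph{Part (a).}
Choose $\alpha\in(0,1-\rho)$ so close to $1-\rho$ that $\kappa\triangleq\frac\alpha2\big(\frac{2}{1-\rho}+\epsilon\big)-1$ is positive, and let $t=(1-\rho-\alpha)\SNR/32$. For large $n$ we have $t\ge1$, condition \eqref{eq:cond} holds, and $t^{\alpha/2}=\Omega(n^{1+\kappa})$. Proposition~\ref{prop:tail} gives $\mathbb{P}[D\ge n^{1-\kappa/2}]=o(1)$.

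\medskip
\emph{Part (b).}
Keep these values of $\alpha$ and $t$ and the normalization of Section~\ref{sec:proof}, and let $N=\lfloor\alpha n/2\rfloor$. By part (a), we only need to rule out $1\le D\le N$. If $a\in\reals^n$ vanishes outside a set of $N$ coordinates, we can apply the AM--GM inequality to those coordinates alone:
\[
\left(1+\frac tn\norm{a}^2\right)^{-\alpha n/2}
\le\left(1+\frac tn\norm{a}^2\right)^{-N}
\le\prod_{i=1}^n\tilde K(a_i),
\qquad\tilde K(x)\triangleq\frac{1}{1+tNx^2/n}.
\]
For $\pi$ moving at most $N$ points, use this bound for $a=y-y_\pi$ and use \eqref{eq:amgm} for $a=y+y_\pi$. With $\tilde T\triangleq\sum_{i\ne j}\tilde K(y_i-y_j)$, the counting argument of Section~\ref{sec:tail} gives
\begin{equation}\label{eq:near}
\prob{1\le D\le N,\ \calE\mid y}
\le2\sum_{\ell\ge1}\frac{\tilde T^\ell}{\ell!}+\frac{2T^n}{n!}
\le2\big(e^{\tilde T}-1\big)+2\left(\frac{eT}{n}\right)^n.
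\end{equation}
The density of $y_i-y_j$ is at most one, so $\E[\tilde T]\le n^2\int_\reals\tilde K(x)\,dx=O(n^2/\sqrt{\SNR})=o(1)$. Also $\E[T]/n=O(n^{-\kappa})$ by \eqref{eq:ET}. Thus the left side of \eqref{eq:near} tends to zero in probability. Being bounded by one, it also tends to zero in mean, and \eqref{eq:E} finishes the proof.

\medskip
\emph{Part (c).}
We use a standard Fano argument. Let $\Pi_*$ be uniform on $S_n$ and let $\beta_*\sim\calN(0,I_d/d)$, independently of each other and of $(X,w)$. Set $\sigma^2=n^{-\gamma}/2$. Since $d\to\infty$, we have $\SNR\ge n^\gamma$ with probability $1-o(1)$. An estimator $\hat\Pi$ with the stated uniform guarantee would therefore have $\E[D]=o(n)$. At most $n^\ell$ permutations differ from a given one in exactly $\ell$ places, so $H(\Pi_*\mid\hat\Pi)\le\log(n+1)+\E[D]\log n$. Consequently,
\begin{equation}\label{eq:fano}
I(\Pi_*;X,y)\ge\log n!-H(\Pi_*\mid\hat\Pi)=(1-o(1))\,n\log n.
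\end{equation}

On the other hand, $I(\Pi_*;X,y)=\mathsf h(y\mid X)-\mathsf h(y\mid X,\Pi_*)$, where $\mathsf h$ denotes differential entropy. Each $y_i$ has variance $1+\sigma^2$. Given $(X,\Pi_*)$, the vector $y$ is Gaussian, and the determinant of its covariance is
\[
\det(\sigma^2I_n+XX^\top/d)\ge\sigma^{2(n-d)}\det(X^\top X/d).
\]
Since the Gaussian law maximizes entropy for a given variance,
\[
I(\Pi_*;X,y)\le\frac n2\log(1+\sigma^2)+\frac{n-d}{2}\log\frac1{\sigma^2}
+\frac12\E\left[\log\det\big(d\,(X^\top X)^{-1}\big)\right].
\]
By the concavity of $\log\det$ and the inverse Wishart mean $\E[(X^\top X)^{-1}]=I_d/(n-d-1)$, the last term is at most $\frac d2\log\frac{d}{n-d-1}=O(n)$. Hence
\[
I(\Pi_*;X,y)\le\left(\frac{(1-\rho)\gamma}{2}+o(1)\right)n\log n,
\]
which contradicts \eqref{eq:fano} because $(1-\rho)\gamma<2$.\qed

\end{document}
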